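\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathbb K}
\newcommand{\cP}{\mathcal P}
\newcommand{\cK}{\mathcal K}
\newcommand{\cT}{\mathcal T}
\newcommand{\cF}{\mathcal F}
\newcommand{\fp}{\mathfrak p}
\newcommand{\bM}{\boldsymbol M}
\newcommand{\bW}{\boldsymbol W}
\newcommand{\bT}{\boldsymbol T}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\bx}{\mathbin{\square}}
\newcommand{\inp}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\br}{bar}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\pr}{pr}

\begin{document}

\title[Spectral picture of $\K$-homogeneous tuples]{The spectral picture of $\K$-homogeneous tuples of operators on bounded symmetric domains}
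\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 47A13, 47B37, 47B32, Secondary 32M15, 55N31}
\keywords{Taylor spectrum, Koszul homology, bounded symmetric domain, weighted shifts, Jordan algebras, persistent homology}

\begin{abstract}
Let $\Omega$ be an irreducible bounded symmetric domain of rank $r$, and let $\bM$ be the tuple of multiplication by the coordinate functions on a Hilbert space with a $\K$-invariant reproducing kernel. Assuming only that the weights of $\bM$ are bounded above and away from zero, we determine its Taylor spectrum, its essential spectrum and all its Koszul Betti numbers at Fredholm points. The answer is given by the homology of sublevel sets in Euclidean Jordan algebras. It also holds for reducible domains, and hence for commuting weighted shifts in any number of variables. We deduce that both spectra of $\bM$ are the $\K$-orbits of those of the $r$-variable weighted shift with the same weights, unless $\Omega$ consists of symmetric matrices of order at least $3$. For these domains the assertion about the Taylor spectrum is false, because the real projective plane is rationally acyclic.
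\end{abstract}

\maketitle

\section{Introduction}

The spectrum of an injective unilateral weighted shift is a disc and its essential spectrum is an annulus. The radii are computed from long products of consecutive weights \cite{Sh}. Much less is known about the Taylor spectrum of the commuting weighted shifts of Jewell and Lubin \cite{JL}. Curto and Yan \cite{CuY} found the spectral picture of subnormal shifts in two variables. Chavan and Yakubovich \cite{CY} showed that the Taylor spectrum of a spherical shift is a ball, whose radius is the spectral radius of an associated shift in one variable. Our aim is to find the spectral picture when the Euclidean ball is replaced by a bounded symmetric domain of any rank.

Let $\Omega\subset\C^d$ be an irreducible bounded symmetric domain in its circled realization, and let $\K$ be the identity component of its group of linear automorphisms. Ghara, Kumar and Pramanick \cite{GKP} call a commuting $d$-tuple $\bT$ \emph{$\K$-homogeneous} if $k\cdot\bT$ is unitarily equivalent to $\bT$ for each $k\in\K$. They show that the tuples in a natural cyclic class $\mathcal A\K(\Omega)$ are modelled by multiplication tuples on spaces with $\K$-invariant kernels. They also decide when these are bounded, unitarily equivalent or similar. Subnormality has since been characterized by Kumar and Mal \cite{KM}, who also show that the spectrum of a Cartan contraction lies in $\overline\Omega$. On the weighted Bergman spaces the Taylor spectrum is $\overline\Omega$, see \cite{BM}, \cite{AZ}. The Toeplitz $C^*$-algebras of the Hardy space and of related spaces are described in \cite{U2}, \cite{MU}. As far as we know, there is no description of the spectrum for general weights when the rank exceeds one.

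We now introduce the notation needed to explain our results, referring to \cite{Lo}, \cite{FK2}, \cite{U3} for background. The domain $\Omega$ is the unit ball, for the spectral norm $\|\cdot\|$, of a Jordan triple $Z$ of rank $r$ with characteristic multiplicities $a,b$. The exceptional domains are allowed. The invariant inner product $(\cdot|\cdot)$ gives the minimal tripotents length one, and $|\cdot|$ always denotes a Euclidean norm. The Peirce spaces $Z_2(c),Z_1(c),Z_0(c)$ of a tripotent $c$ are the eigenspaces of $c\bx c$ for $1,\frac12,0$. Fix a frame $e_1,\dots,e_r$, and put $z_t=\sum t_je_j$ for $t\in[0,\infty)^r$. Every $z\in Z$ lies in $\K z_t$, where $t=t(z)$ is the list of its singular values. The self-adjoint part $X$ of $Z_2(e_1+\dots+e_r)$ is a Euclidean Jordan algebra. For the matrix ball, $X$ consists of the Hermitian $r\times r$ matrices.

Let $\eps_1,\dots,\eps_r$ be the standard basis of $\R^r$. Put $c_j=e_1+\dots+e_j$ and $\omega_j=\eps_1+\dots+\eps_j$, and write $s=\sum m_j(s)\omega_j$ for $s\in\R^r$. A \emph{signature} is an $s\in\mathbb Z^r$ with all $m_j(s)\geq0$. Let $\Delta_j$ be the determinant of $Z_2(c_j)$, composed with the Peirce projection, and let $\Delta_s=\prod\Delta_j^{m_j(s)}$. The polynomial ring $\cP$ is the sum of inequivalent irreducible $\K$-modules $\cP_s$ with highest weight vectors $\Delta_s$, and
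\begin{equation}\label{pieri}
Z^*\cdot\cP_s\subseteq\textstyle\bigoplus_j\cP_{s+\eps_j}.
\end{equation}
For a polynomial $p$, we write $\|p\|$ for its norm in the Hardy space of the Shilov boundary $S$. Let $K_s$ be the Fischer--Fock kernel of $\cP_s$. The Hardy space has the kernel $\sum(\frac dr)_sK_s$, where $(\cdot)_s$ is the generalized Pochhammer symbol \cite{FK1}. So the space with kernel $\sum\alpha_sK_s$, $\alpha_s>0$, has the norm
\begin{equation}\label{norm}
\|p\|_\ph^2=\sum_se^{2\ph(s)}\|p_s\|^2,\qquad e^{2\ph(s)}=(\tfrac dr)_s/\alpha_s .
\end{equation}
Let $\bM_\ph$ be the multiplication tuple on the completion of $\cP$ in this norm.

\begin{definition}
The \emph{weights} of $\bM_\ph$ are the numbers $e^{\ph(s+\eps_j)-\ph(s)}$, where $s$ and $s+\eps_j$ are signatures. The tuple is \emph{nondegenerate} if its weights are bounded above and away from zero. The \emph{associated shift} $\bW_\ph$ is the $r$-variable weighted shift for which the monomial $\zeta^n$ has norm $e^{\ph(n^\downarrow)}$, where $n^\downarrow$ is the decreasing rearrangement of $n\in\mathbb N_0^r$.
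\end{definition}

The upper bound is equivalent to boundedness of $\bM_\ph$ \cite[Theorem 3.4]{GKP}. The lower bound is our only further hypothesis. It holds for all the bounded weighted Bergman tuples and permits arbitrary oscillation. We do not treat weights that accumulate at zero, as those of a spherical tuple do when $r>1$. Nondegeneracy means that $\ph$ is Lipschitz, and we extend $\ph$ to a Lipschitz function on $\R^r$.

The Taylor spectrum $\sigma(\bT)$ is the set of $z$ at which the Koszul complex of $\bT-z$ is not exact. The essential spectrum $\sigma_e(\bT)$ is the set where its homology has infinite dimension. We write $\beta_q(\bT,z)$ for the dimension of the homology in degree $q$, the joint cokernel being in degree $0$. The index is $\sum(-1)^q\beta_q$.

Our main result, Theorem \ref{main}, computes $\sigma$, $\sigma_e$ and the $\beta_q$ for every nondegenerate tuple. For $z$ of full rank it says, roughly, that $z\notin\sigma(\bM_\ph)$ if and only if the function
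\[
\xi\longmapsto\ph(\text{eigenvalues of }\xi)-\textstyle\sum_j(\xi|e_j)\log t_j(z)
\]
on the positive cone of $X$ has no homological critical points at large scales. When $\ph$ is asymptotically homogeneous and smooth, the Betti numbers are those of one explicit open subset of the cone (Theorem \ref{homog}).

We then ask whether $\bM_\ph$ is governed by its associated shift, as it is on the ball. Theorem \ref{reduction} shows that, with $\C^r$ identified with the span of the frame,
\[
\sigma(\bM_\ph)=\K\cdot\sigma(\bW_\ph),\qquad\sigma_e(\bM_\ph)=\K\cdot\sigma_e(\bW_\ph),
\]
unless $\Omega$ is the domain of symmetric matrices of order $r\geq3$. It also relates the Betti numbers of the two tuples. On each excluded domain the first equality fails for an explicit tuple in $\mathcal A\K(\Omega)$.

Several ingredients are adapted from other settings. Section 2 uses limit operators \cite{RRS}, which are related to the groupoids of Curto and Muhly \cite{CM}, together with Upmeier's peaking functions \cite{U2}. Theorem \ref{comparison} is an analogue for Koszul complexes of a theorem of Le Peutrec, Nier and Viterbo \cite{LNV}, who express the small eigenvalues of Witten Laplacians by barcodes. Its proof writes the weight as a difference of convex functions, as in Toland's duality \cite{To}, and realizes each of them by a resolution over the symmetric space $\K_\C/\K$. Lemma \ref{schubert} is modelled on a formula of Davis \cite{Da} for reflection groups.

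\section{Limits of the multiplication tuple}

From here up to Corollary \ref{scaling}, $Z$ may be reducible. The frames of its irreducible factors are then listed one after another. The sums defining $c_j$ and $\omega_j$ run only over the factor containing $e_j$, and all rearrangements take place within the factors. For the polydisc, $\bM_\ph$ is an arbitrary commuting weighted shift with weights bounded above and away from zero.

For $J\subseteq\{1,\dots,r\}$, put $L_J=\sum_{j\in J}\mathbb Z\omega_j$ and
\[
Z_J=\bigcap_{j\in J}\big(Z_2(c_j)\oplus Z_0(c_j)\big),\qquad
\Lambda_J=\{s\in\mathbb Z^r:m_j(s)\geq0\text{ for }j\notin J\}.
\]
The subtriple $Z_J$ has the same frame as $Z$. Its irreducible factors, called \emph{blocks}, arise by cutting the frame after each $j\in J$. A block is \emph{bilateral} if its last index is in $J$, and \emph{unilateral} otherwise. Bilateral blocks are of tube type. Let $S_J$ be the Shilov boundary of the unit ball of $Z_J$. Inverting the determinants of the bilateral blocks gives the module
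\[
\cP(Z_J)[\Delta_j^{-1}:j\in J]=\textstyle\bigoplus_{s\in\Lambda_J}\cP_{J,s}\subset L^2(S_J).
\]
For $\mu\in L_J$, multiplication by $\Delta_\mu$ is an isometric automorphism of this module that translates the index $s$ by $\mu$.

Let $\K_J\subseteq\K$ be the stabilizer of the highest weight lines $\C\Delta_j$, $j\in J$. It is a Levi subgroup. If $w\in S$ and $|\Delta_j(w)|=1$, then the $Z_2(c_j)$-component of $w$ is a maximal tripotent of $Z_2(c_j)$, and so its $Z_1(c_j)$-component vanishes. Therefore
\begin{equation}\label{peak}
S_J=\{w\in S:|\Delta_j(w)|=1\text{ for }j\in J\}.
\end{equation}
Thus $\K_J$ preserves $Z_J$. Since it contains $\exp(iw\bx w)$ for $w\in Z_J$, it induces the full connected automorphism group of $Z_J$.

Given a Lipschitz function $\ph$, complete the above module as in \eqref{norm}. Let $\cK(J,\ph,z)$ be its Koszul complex at $z$, with differential
\[
\partial(p\otimes\ell_1\wedge\dots\wedge\ell_q)=\sum_i(-1)^{i-1}(\ell_i-\ell_i(z))p\otimes\ell_1\wedge\dots\widehat{\ell_i}\dots\wedge\ell_q,
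\]
where the $\ell_i$ are linear forms. It is exact, or Fredholm, if and only if $D=\partial+\partial^*$ is invertible, or Fredholm \cite{Cu}. For $B\subseteq\Lambda_J$ put
\[
\gamma(J,\ph,z;B)=\inf\{\|Du\|_\ph:\|u\|_\ph=1,\ u_s=0\text{ for }s\notin B\}.
\]
If $z=z'+z''$ with $z'\in Z_J$ and $z''\perp Z_J$, then $D^2=D'^2\otimes1+|z''|^2$, where $D'$ is formed at $z'$ with the linear forms on $Z_J$ only. Hence
\begin{equation}\label{perp}
\gamma(J,\ph,z;B)^2=\gamma(J,\ph,z';B)^2+|z''|^2 .
\end{equation}
For $z\in Z_J$ we normally use the linear forms on $Z_J$. In this section and in Section 4, constants $C$ depend only on $Z$ and on bounds for $z$ and the Lipschitz constants.

\begin{lemma}\label{basic}
{\rm(i)} If $\psi$ is $\delta$-Lipschitz, $\delta\leq1$, then conjugation by $e^{\psi(s)}$ changes $\partial$ and $\partial^*$ by at most $C\delta$ in norm. In particular, replacing $\ph$ by $\ph+\psi$ changes $\gamma$ by at most $C\delta$.

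{\rm(ii)} For $\rho\geq1$, $\gamma(J,\ph,z;B)\geq\inf\gamma(J,\ph,z;B')-C/\rho$, where $B'$ runs over the subsets of $B$ of diameter at most $\rho$.
\end{lemma}
\begin{proof}
By \eqref{pieri}, $\partial$ is a sum of $r+1$ bounded operators, which shift the index by $0,\eps_1,\dots,\eps_r$. This gives (i). For (ii), rescale a periodic smooth partition of unity $\sum\chi_i^2=1$ on $\R^r$ so that the supports have diameter at most $\rho$. Then $\sum\|[D,\chi_i]u\|_\ph^2\leq C^2\rho^{-2}\|u\|_\ph^2$, and (ii) follows.
\end{proof}

The next lemma describes the complex far out along a face of the cone of signatures.

\begin{lemma}\label{transfer}
Let $J\subseteq I$, and let $\mu_n\in L_I$ satisfy $m_j(\mu_n)\to\infty$ for $j\in I\setminus J$. Let $\ph_n$ be uniformly Lipschitz, with $\ph_n(\mu_n+\cdot)-\ph_n(\mu_n)\to\ph'$ pointwise. For $z\in Z_J$ and finite $B\subset\Lambda_I$,
\[
\lim_n\gamma(J,\ph_n,z;\mu_n+B)=\min_{k\in\K_J}\gamma(I,\ph',kz;B).
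\]
\end{lemma}
\begin{proof}
Take $Z_J$ as the ambient triple and translate by large elements of $L_J$. Since $D$ only links neighbouring indices, this reduces us to $J=\emptyset$. In orthonormal coordinates, the weight multiplies the component of $M_\ell$ from $\mu_n+s$ to $\mu_n+s+\eps_j$ by a scalar, and this scalar converges to the corresponding one for $\ph'$. It therefore suffices to intertwine the unweighted operators asymptotically, by maps that respect the indices.

\emph{Step 1.} On each irreducible factor, the conical polynomials have the norms
\[
\|\Delta_s\|^2=\prod_i\frac{(1+\frac a2(r-i))_{s_i}}{(1+b+\frac a2(r-i))_{s_i}}
\prod_{i<k}\frac{(1+\frac a2(k-i-1))_{s_i-s_k}}{(1+\frac a2(k-i))_{s_i-s_k}},
\]
see \cite{U1} and \cite[Chapter XI]{FK2}. Hence $\|\Delta_{\mu_n+\omega_j}\|/\|\Delta_{\mu_n}\|\to1$ for $j\in I$. Consider the probability measures on $S$ with densities $|\Delta_{\mu_n}|^2/\|\Delta_{\mu_n}\|^2$. They are $\K_I$-invariant, and by \eqref{peak} they concentrate on $S_I$. So they converge to the invariant probability measure of $S_I$. The same holds for $\mu_n-\mu$ with $\mu\in L_I$ fixed.

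Fix $s\in\Lambda_I$. For large $n$, the span of $\K_I\Delta_{\mu_n+s}$ is an irreducible $\K_I$-submodule of $\cP_{\mu_n+s}$. Restriction to $Z_I$ maps it isomorphically onto $\Delta_{\mu_n}\cP_{I,s}$. For $p\in\cP_{I,s}$, let $U_np$ be the element that restricts to $\Delta_{\mu_n}p/\|\Delta_{\mu_n}\|$. For a fixed large $\mu\in L_I$ we have $U_np=\Delta_{\mu_n-\mu}\tilde p/\|\Delta_{\mu_n}\|$, where the polynomial $\tilde p$ is independent of $n$. The convergence of the measures now gives
\begin{equation}\label{forward}
\|U_np\|\to\|p\|,\qquad\|\ell\,U_np-U_n(\ell p)\|\to0\quad(\ell\in Z^*).
\end{equation}
By Schur's lemma we may rescale $U_n$ to be isometric on each $\cP_{I,s}$, without affecting \eqref{forward}. In Weyl's formula for $\dim\cP_{\mu_n+s}/\dim\cP_{\mu_n}$, the factors from roots not belonging to $\K_I$ tend to $1$. Thus
\begin{equation}\label{weyl}
\dim\cP_{\mu_n+s}/\dim\cP_{\mu_n}\to\dim\cP_{I,s}.
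\end{equation}

\emph{Step 2.} Let $T_n:Z^*\otimes\cP_{\mu_n+s}\to\cP_{\mu_n+s+\eps_j}$ and $T:Z^*\otimes\cP_{I,s}\to\cP_{I,s+\eps_j}$ be components of multiplication. By Schur's lemma, $T_nT_n^*$ is a scalar $\tau_n$, and $\sum_\ell\|T_n(\ell\otimes p)\|^2=\delta_n\|p\|^2$ for a scalar $\delta_n$, where $\ell$ runs over an orthonormal basis. Define $\tau,\delta$ likewise for $T$. We have $\delta_n\to\delta$ by \eqref{forward}. Taking traces gives $\tau_n\dim\cP_{\mu_n+s+\eps_j}=\delta_n\dim\cP_{\mu_n+s}$, so $\tau_n\to\tau$ by \eqref{weyl}. Thus $\|T_n^*U_np\|\to\|T^*p\|$, while $(1\otimes U_n)^*T_n^*U_n\to T^*$ by \eqref{forward}. Consequently
\begin{equation}\label{backward}
\|M_\ell^*U_np-U_nM_\ell^*p\|\to0 .
\end{equation}
So $U_n\otimes1$ asymptotically intertwines the operators $D$. The left side of the asserted formula is unchanged when $z$ is replaced by $kz$. Hence its upper limit is at most the right side.

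\emph{Step 3.} Define $\iota_n:\cP_{\mu_n+s}\to L^2(\K;\cP_{I,s})$ by
\[
(\iota_np)(k)=\big(\dim\cP_{\mu_n+s}/\dim\cP_{I,s}\big)^{1/2}\,U_n^*(p\circ k).
\]
This is an isometry by Schur orthogonality. By \eqref{weyl} and \eqref{backward},
\[
\iota_n(\ell p)(k)-(\ell\circ k)\,(\iota_np)(k)=A_n\big((\ell\circ k)\otimes(p\circ k)\big),
\]
where $A_n$ has bounded rank and $\|A_n\|^2=o(\dim\cP_{\mu_n})$. The squared $L^2$-norm of this error is the quadratic form of the $\K$-average of $A_n^*A_n$. That average has trace $o(\dim\cP_{\mu_n})$, and its eigenspaces are $\K$-invariant. Every irreducible constituent $E$ of $Z^*\otimes\cP_{\mu_n+s}$ has dimension at least $d^{-1}\dim\cP_{\mu_n+s}$, because $\cP_{\mu_n+s}$ occurs in $Z\otimes E$. So the average tends to zero in operator norm. The same argument, using \eqref{forward}, applies to $M_\ell^*$.

It follows that the isometry $p\otimes\omega\mapsto(\iota_np)(k)\otimes(\omega\circ k)$ intertwines $D$ at $z$ with the family of operators $D$ of $\cK(I,\ph',k^{-1}z)$, up to an error of norm $o(1)$ on vectors supported in $\mu_n+B$. This gives the opposite inequality.
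\end{proof}

\begin{definition}
The set $\cF_J$ of \emph{limit weights} of $\ph$ at level $J$ consists of the pointwise limits of $\ph(\mu_n+\cdot)-\ph(\mu_n)$, where $\mu_n\in L_J$ and $m_j(\mu_n)\to\infty$ for all $j\in J$. In particular, $\cF_\emptyset=\{\ph-\ph(0)\}$.
\end{definition}

A diagonal argument shows that if $\ph_n\in\cF_J$ in Lemma \ref{transfer}, then $\ph'\in\cF_I$. In particular, $\cF_J$ is invariant, up to additive constants, under translation by $L_J$. Fix $z\in Z$ and put
\[
\gamma_J=\inf\{\gamma(J,\ph',w;\Lambda_J):\ph'\in\cF_J,\ w\in\K z\}.
\]
The infimum over $\ph'$ is a Lipschitz function of $w$, and by \eqref{perp} it is positive off $Z_J$. To prove that $\gamma_J>0$, it is therefore enough to consider the finitely many points $w=z_t$, where $t$ is a rearrangement of $t(z)$. Let $N_J(\rho)$ be the set of $s\in\Lambda_J$ at distance less than $\rho$ from the real span of $L_J$.

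\begin{proposition}\label{limitops}
{\rm(i)} Suppose that $\gamma_I>0$ for all $I\supsetneq J$. Then there are $\rho,\gamma_0>0$ such that $\gamma(J,\ph',z_t;\Lambda_J\setminus N_J(\rho))\geq\gamma_0$ for all $\ph'\in\cF_J$ and all rearrangements $t$ of $t(z)$.

{\rm(ii)} $z\notin\sigma_e(\bM_\ph)$ if and only if $\gamma_J>0$ for all $J\neq\emptyset$, and $z\notin\sigma(\bM_\ph)$ if and only if $\gamma_J>0$ for all $J$.
\end{proposition}
\begin{proof}
Part (i) is vacuous if $J=\{1,\dots,r\}$. Otherwise put $3\gamma_0=\min_{I\supsetneq J}\gamma_I$, and suppose that no $\rho$ works. By Lemma \ref{basic}(ii), for some $t$ there are $\ph_n\in\cF_J$ and sets $B_n$ of bounded diameter, disjoint from $N_J(n)$, with $\gamma(J,\ph_n,z_t;B_n)\leq2\gamma_0$. Pick $s_n\in B_n$. Along a subsequence, each $m_j(s_n)$ with $j\notin J$ is constant or tends to infinity. Let $I\supsetneq J$ be obtained by adjoining the indices of the second kind, and put $\mu_n=\sum_{j\in I}m_j(s_n)\omega_j$. Along a further subsequence, $B_n-\mu_n$ is constant and the translated weights converge. Lemma \ref{transfer} gives $\gamma_I\leq2\gamma_0$, a contradiction.

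For $J=\emptyset$, the operator $D$ is Fredholm if and only if it is bounded below on the vectors supported off some finite set. So (ii) follows from (i) and Lemma \ref{transfer}.
\end{proof}

\section{Small singular values of the Koszul complex}

In this section we measure how far the identity map between two weighted Koszul complexes is from being a homotopy equivalence. We first make these words quantitative.

Complexes have finite length and consist of Banach spaces, and direct sums carry the $\ell^2$-norm. A complex is \emph{$A$-contractible} if its differential and some contracting homotopy have norm at most $A$. A chain map is an \emph{$A$-equivalence} if its mapping cone is $A$-contractible. The blocks of the contraction then give a homotopy inverse and both homotopies, of norm at most $A$. For an exact complex $\mathcal C$, put
\[
\varrho_{q,k}(\mathcal C)=\sup_V\log^+\big(1/\|\partial|_V\|\big),
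\]
where $V$ runs over the $k$-dimensional subspaces of $\mathcal C_{q+1}/\ker\partial$, and the supremum is $0$ if there are none. This measures the $k$-th smallest nonzero singular value. Part (ii) of the next lemma follows Gromov and Shubin \cite{GS}.

\begin{lemma}\label{double}
Let $A\geq2$. Below, $m$ depends only on the lengths of the complexes.

{\rm(i)} Suppose that the rows of a double complex are $A$-contractible and the other differential has norm at most $A$. Then the total complex is $A^m$-contractible. Equivalently, the first or last column is $A^m$-equivalent to the total complex of the other columns.

{\rm(ii)} If two exact complexes are $A$-equivalent, their numbers $\varrho_{q,k}$ differ by at most $3\log A$. If one is $A$-contractible, the other is $A^m$-contractible.
\end{lemma}
\begin{proof}
(i) If $H$ contracts the rows, then $\partial H+H\partial=1+N$, with $N$ nilpotent and commuting with $\partial$. So $H(1+N)^{-1}$ is a contraction.

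(ii) Let $f$ be the equivalence, and let brackets denote classes modulo $\ker\partial$. The homotopy gives $\|[u]\|\leq A\|[fu]\|+A\|\partial u\|$. If $\|\partial|_V\|\leq1/2A$, then $f$ is injective on $V$ and $\|\partial|_{fV}\|\leq2A^2\|\partial|_V\|$. The same applies to the homotopy inverse. The last assertion follows by transporting the contraction.
\end{proof}

Homology has complex coefficients. Let $F_1\geq F_2$ be continuous functions on a compact convex set. The groups
\begin{equation}\label{module}
H_q(\{F_2<\tau\},\{F_1<\tau\}),\qquad\tau\in\R,
\end{equation}
form a persistence module whose structure maps have finite rank. It has a barcode, which is the family of intervals of $\tau$ over which its classes live \cite{CSGO}. Let $\br_{q,k}(F_1,F_2)$ be the length of the $k$-th longest bar, or $0$ if there are fewer than $k$ bars. By the stability theorem \cite{CSGO}, this number changes by at most $2\eps$ under an $\eps$-interleaving, and so under a uniform change of the functions by $\eps$. Each group \eqref{module} is the direct limit of the earlier ones, so there are no bars if and only if all these groups vanish. By excision, the same applies on a closed convex set if $F_1=F_2$ off a compact subset.

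Let $\cT$ be a triangulation of a closed ball, and let $R\geq1$. Write $\mathcal C(F)$ for the simplicial chain complex in which a simplex $\Sigma$ has norm $\exp(R\max_\Sigma F)$.

\begin{lemma}\label{scalar}
Suppose that $F,F_1,F_2$ oscillate by at most $\eps$ on each simplex. There is a constant $C_\cT$, depending only on $\cT$, with the following properties.

{\rm(i)} For the cone of $\mathcal C(F_1)\to\mathcal C(F_2)$, $|\varrho_{q,k}-R\br_{q,k}(F_1,F_2)|\leq2\eps R+C_\cT$.

{\rm(ii)} If the nonempty sets $\{F<\tau\}$ are contractible, then $\mathcal C(F)$, augmented by $\C$ with the norm $e^{R\min F}|\cdot|$, is $C_\cT e^{\eps R}$-contractible.
\end{lemma}
\begin{proof}
Filter the complexes by the levels $\max_\Sigma F$. By Barannikov's normal form \cite{Ba}, a filtration preserving change of basis splits an exact filtered complex into two-term complexes, one for each bar, bars of length zero included. This change depends only on the order in which the generators enter. There are finitely many orders, so it and its inverse are bounded independently of $R$ and the functions. A bar of length $l$ contributes the singular value $e^{-Rl}$. Finally, the subcomplex of level less than $\tau$ lies between $\{F<\tau-\eps\}$ and $\{F<\tau\}$. This proves (i), and shows that the bars in (ii) have length at most $\eps$.
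\end{proof}

Let $\mathfrak k$ be the Lie algebra of $\K$. Give $\fp=i\mathfrak k$ the invariant inner product for which $\inp{w\bx w}{y}=(yw|w)$. On each factor it is a multiple of the Killing form of the automorphism group of the domain. The elements $e_j\bx e_j$ are orthonormal, and $(ye_i|e_j)=0$ for $y\in\fp$ and $i\neq j$. Put $\eta_s=\sum s_j\,e_j\bx e_j$. For a unit vector $f$ in a unitary representation of $\K$, define $\eta(f)\in\fp$ by $\inp{\eta(f)}y=(yf|f)$. For a highest weight vector $f$ of $\cP_s^*$, the element $\eta(f)$ is conjugate to $\eta_s$.

Identify $\fp$ with the symmetric space $\K_\C/\K$ by $y\mapsto e^y\K$. By the three lines theorem, $y\mapsto\log\|e^{-y}v\|$ is geodesically convex for any $\K$-invariant norm on a representation. Call a function $h$ on $\fp$ \emph{admissible} if it is smooth and $\K$-invariant, with Hessian at least the identity. Its Legendre transform
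\[
h^*(y)=\sup_\eta\big(\inp\eta y-h(\eta)\big)
\]
is geodesically convex. Indeed, for a dense set of $\eta$, the maximum of $\inp\cdot y$ on the orbit of $\eta$ is a positive multiple of the logarithm of the operator norm of $e^{-y}$ in an irreducible representation.

Fix an admissible $h$, a number $N>0$, and a closed ball $\mathbb B\subset\fp$ about $0$ containing $\nabla h(\eta)$ for $|\eta|\leq N$. Let $\cT$ be a triangulation of $\mathbb B$ of mesh at most $\eps$, and choose points $y_\Sigma\in\Sigma$. In the rest of this section, $C$ may depend on the fixed data but not on $\eps$ or $R$, and $C_\eps$ may also depend on $\cT$. The next lemma changes the weight by a convex function, using only translates of the original norm.

\begin{lemma}\label{key}
Let $E$ be an irreducible unitary representation of $\K$. Let $f$ be a unit highest weight vector of $E^*$, and suppose that $|\eta(f)|\leq NR$. The following complexes are $C_\eps e^{C\eps R}$-contractible, uniformly in $E$.

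{\rm(i)} The augmented cochain complex $0\to E\to C^0(\cT;E)\to C^1(\cT;E)\to\cdots$, with the norm $e^{Rh(\eta(f)/R)}\|v\|$ on $E$ and the norm $e^{-Rh^*(y_\Sigma)}\|e^{-y_\Sigma}v\|$ over $\Sigma$.

{\rm(ii)} For $h(\eta)=A|\eta|^2/2$, the augmented chain complex $\cdots\to C_0(\cT;E)\to E\to0$, with the norm $e^{-A|\eta(f)|^2/2R}\|v\|$ on $E$ and the norm $e^{R|y_\Sigma|^2/2A}\|e^{-y_\Sigma}v\|$ over $\Sigma$.
\end{lemma}
\begin{proof}
Part (ii) is the dual of (i) for $E^*$. To prove (i), use the Borel--Weil theorem to realize $E$ as the space of holomorphic sections of a line bundle $\mathcal L$ on the full flag manifold of $\K$. The fibres of $\mathcal L$ are the duals of the lines $\C f'$, $f'\in\K f$. Consider the Dolbeault resolution
\[
0\to E\to\Omega^{0,0}(\mathcal L)\to\Omega^{0,1}(\mathcal L)\to\cdots,
\]
where the spaces are the $L^2$-domains of $\bar\partial$ with their graph norms. The bundle $\mathcal L$ is semipositive and the anticanonical bundle is positive. So the Bochner--Kodaira--Nakano inequality bounds the Dolbeault Laplacian below in positive degrees, independently of $E$. On $E$ the $L^2$-norm is $(\dim E)^{-1/2}\|v\|$. Hence the resolution is contractible with a bound polynomial in $R$.

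The group $\K_\C$ acts on this resolution. Replace each copy of $E$ in (i) by the whole resolution, normed by the same formula. The columns of the resulting double complex are contractible with the same bound. By Lemma \ref{double}, it remains to contract the rows with coefficients in $\Omega^{0,q}(\mathcal L)$.

The maps $e^{-y}$, $y\in\mathbb B$, distort the metric of the flag manifold by bounded factors. So, up to a constant, the norm over $\Sigma$ is obtained by multiplying the fibre norm of $\mathcal L$ at $f'$ by $e^{-RF_{f'}(y_\Sigma)}$, where
\[
F_{f'}(y)=h^*(y)+R^{-1}\log\|e^{-y}f'\|.
\]
This function is geodesically convex. Its second term depends linearly on the highest weight divided by $R$, with smooth coefficients. It is therefore uniformly Lipschitz in $y\in\mathbb B$ and in the point of the flag manifold. By Jensen's inequality,
\[
F_{f'}(y)\geq h^*(y)-\inp{\eta(f')/R}y\geq-h(\eta(f)/R).
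\]
Equality holds at $y=\nabla h(\eta(f')/R)\in\mathbb B$, because this element commutes with $\eta(f')$ and so has $f'$ as an eigenvector.

Thus, at each point of the flag manifold, the row is the dual of the complex of Lemma \ref{scalar}(ii), up to factors $e^{C\eps R}$. A contraction chosen at one point has norm at most $C_\eps e^{C\eps R}$ at all points within distance $\eps$. Take a fixed smooth partition of unity $\{\chi_i\}$ with supports of diameter at most $\eps$, and such a contraction $H_i$ for each support. Then $\sum\chi_iH_i$ is a contraction of the row, with the required bound in the graph norms.
\end{proof}

Let $Q=\{s\in[0,\infty)^r:\sum s_j\leq N\}$ and $n=\lfloor NR\rfloor$. Let $\cK^{n}(w)$ be the subcomplex of the Koszul complex of $\cP$ at $w$ whose term of degree $q$ has coefficients of degree at most $n-q$. With the convention $0\log0=0$, put
\[
v_h(w)=\max_{s\in Q}\Big(\sum_js_j\log t_j(w)-h(\eta_s)\Big).
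\]

\begin{lemma}\label{convex}
Fix $w\in Z$. Give $\cK^{n}(w)$ the weight $s\mapsto Rh(\eta_s/R)$. Augment it by evaluation at $w$, with the norm $e^{-Rv_h(w)}|\cdot|$ on $\C$. The augmented complex is $e^{o(R)}$-contractible as $R\to\infty$.
\end{lemma}
\begin{proof}
First use the Hardy norm on $\cK^{n}(w)$ and the norm $\max(1,\|w\|)^{-n}|\cdot|$ on $\C$. We claim that this complex is contractible with a bound polynomial in $n$. Up to such a factor, the Hardy norm is the supremum norm on $\Omega$. Give $Z\oplus\C$ the maximum norm, and let $P$ be a projection of norm one onto the line through $(w,1)$. After homogenization, $\cK^{n}(w)$ consists of the polynomial differential forms along $\ker P$ of total degree $n$. The differential is contraction with the Euler field of $\ker P$, and the augmentation is evaluation at a unit vector of the line. The operators $P+\theta(1-P)$, $0\leq\theta\leq1$, have norm one. So Cauchy's estimate bounds the associated Poincar\'e homotopy by a multiple of $n$, which proves the claim.

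Now form the cochain complex of $\cT$ with coefficients in the augmented complex $\cK^{n}(w)\to\C$. Over $\Sigma$, with $y=y_\Sigma$, use the norms
\[
e^{-Rh^*(y)}\|p\circ e^{y}\|\quad\text{and}\quad e^{-Rh^*(y)}\max(1,\|e^{-y}w\|)^{-n}|\cdot|.
\]
The columns are contractible by the claim at the points $e^{-y_\Sigma}w$. By Lemma \ref{key}(i), applied to each $\cP_s$, the polynomial rows resolve $\cK^{n}(w)$ with the stated weight. The function $Rh^*(y)+n\log^+\|e^{-y}w\|$ is geodesically convex. So, by the dual of Lemma \ref{scalar}(ii), the scalar row resolves $\C$ with some norm. By Lemma \ref{double}, the complex in the statement is $C_\eps e^{C\eps R}$-contractible for that norm on $\C$.

In particular, that norm agrees with the quotient norm up to such a factor. On $\cP_s$, with the Hardy norm and with $t(w)$ decreasing, evaluation at $w$ has norm between $t(w)^s$ and $(\dim\cP_s)\,t(w)^s$. This follows from Schur orthogonality and the identity $\max_{k\in\K}|\Delta_s(kw)|=t(w)^s$, or from the formula for $K_s(w,w)$ in \cite{FK1}. Hence the quotient norm is $e^{-Rv_h(w)+O(\log R)}|\cdot|$. Since $\eps$ is arbitrary, the lemma follows.
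\end{proof}

For $t\in[0,\infty)^r$ put
\[
c=\sum_{t_j>0}e_j,\qquad x=\sum_{t_j>0}(\log t_j)e_j .
\]
For $\xi\in X\cap Z_J$, let $\lambda_J(\xi)\in\R^r$ be the list of its eigenvalues, decreasing in each block. The map $\lambda_J$ is $1$-Lipschitz.

\begin{definition}\label{space}
Let $X_{J,t}$ be the cone of those $\xi\in X\cap Z_J\cap Z_2(c)$ whose components in the unilateral blocks are positive semidefinite. If $t_j=0$ for some $j$ in a bilateral block, put $X_{J,t}=\emptyset$ instead. For a function $g$ on $\R^r$, define
\[
\widehat g(\xi)=g(\lambda_J(\xi))-(x|\xi),\qquad\xi\in X_{J,t}.
\]
\end{definition}

\begin{lemma}\label{flat}
Let $J=\emptyset$. Let $h_1,h_2$ be admissible, and suppose that $h_i(\eta_s)=g_i(s)+A|s|^2/2$ on $Q$, where $A>0$ and the $g_i$ are polynomials with $g_1\geq g_2$ on $Q$. On the ball $\mathbb B$ of radius $AN$ put
\[
F_i(y)=|y|^2/2A-v_{h_i}(e^{-y}z_t).
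\]
Then $\br_{q,k}(F_1,F_2)=\br_{q,k}(\widehat g_1,\widehat g_2)$, the latter computed on $X_N=\{\xi\in X_{\emptyset,t}:\operatorname{tr}\xi\leq N\}$.
\end{lemma}
\begin{proof}
We deform $\K_\C/\K$ to its tangent space without moving the critical values. Discard the coordinates with $t_j=0$, so that $Q$ is replaced by one of its faces, and list only nonzero singular values. The function $V_i(x')=\max_{s\in Q}(\inp s{x'}-h_i(\eta_s))$ is symmetric. It is $C^1$ by strict convexity, and $\nabla V_i(x')$ is the maximizer. For $0<\theta\leq1$ and $y\in\fp$, put
\[
F_i^\theta(y)=|y|^2/2A-V_i\big(\theta^{-1}\log t(e^{-\theta y}z_{t^\theta})\big),
\]
so that $F_i^1=F_i$. A $\K$-invariant function on $Z$ is $C^1$ wherever its restriction to $\sum\R e_j$ is, with the same gradient there. To see this, approximate the restriction in $C^1$ by invariant polynomials. Hence $F_i^\theta$ is $C^1$.

Take a spectral decomposition $e^{-\theta y}z_{t^\theta}=\sum e^{\theta x_j'}e_j'$, and put $s=\nabla V_i(x')$ and $\eta=\sum s_j\,e_j'\bx e_j'$. Move the point $e^{\theta y}\K$ along the geodesic $\rho\mapsto e^{\theta y}e^{\rho y'}\K$. The derivative of $F_i^\theta$ at $\rho=0$ is
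\[
\theta^{-1}\inp{y/A+\eta}{y'}.
\]
Since $|\eta|\leq N$, the function $F_i^\theta$ is proper and increases radially outside $\mathbb B$. So the bars may be computed on $\fp$ or on $\mathbb B$, and their endpoints are critical values of $F_1^\theta$ or $F_2^\theta$.

At a critical point we have $y=-A\eta$, so $z_{t^\theta}=\sum e^{\theta(x_j'-As_j)}e_j'$. Hence $x''=x'-As$ is a rearrangement of $\log t$. As $s$ is the maximizer defining $V_i(x')$, it is a critical point of the polynomial $g_i-\inp{x''}\cdot$ on the open face of $Q$ containing it. Moreover,
\[
F_i^\theta(y)=A|s|^2-\inp s{x'}+g_i(s)=g_i(s)-\inp{x''}s .
\]
A polynomial has finitely many critical values. So $\br_{q,k}(F_1^\theta,F_2^\theta)$ lies in a finite set independent of $\theta$. By stability it is continuous in $\theta$, and therefore it is constant.

Now let $\theta\to0$, and put $X^c=X\cap Z_2(c)$. We have $e^{-\theta y}z_{t^\theta}=c+\theta(x-yc)+O(\theta^2)$, and $x-yc$ lies in $Z_2(c)\oplus Z_1(c)=X^c\oplus\mathfrak kc$. The component in $\mathfrak kc$ can be removed, to first order, by an element of $\K$. So the argument of $V_i$ converges, uniformly on $\mathbb B$, to the eigenvalues of the $X^c$-component of $x-yc$. The map $\xi\mapsto\xi\bx c$ is a linear isometry of $X^c$ into $\fp$. It sends $\sum s_je_j'$ to $\sum s_j\,e_j'\bx e_j'$, and $(yc|\xi)=\inp y{\xi\bx c}$. The inner product of two elements of $X^c$ with given eigenvalues is largest when they have a common ordered frame. Hence $F_i^\theta$ converges uniformly to $F_i^0(y)=\min_{\xi\in X_N}\Phi_i(y,\xi)$, where
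\[
\Phi_i(y,\xi)=\frac{|y|^2}{2A}+\inp y{\xi\bx c}-(x|\xi)+h_i(\xi\bx c)
=\widehat g_i(\xi)+\frac{|y+A\,\xi\bx c|^2}{2A}.
\]
The function $\Phi_i$ is strictly convex in each variable separately, and $\min_{y\in\mathbb B}\Phi_i=\widehat g_i$. Straight line homotopies to the minimizers show that the projections of $\{\Phi_i<\tau\}\subseteq\mathbb B\times X_N$ onto $\{F_i^0<\tau\}$ and onto $\{\widehat g_i<\tau\}$ are homotopy equivalences. These projections commute with all the inclusions, which completes the proof.
\end{proof}

\begin{theorem}\label{comparison}
Let $R_n\to\infty$. Let $\ph_n^1\geq\ph_n^2$ be uniformly Lipschitz functions on $\R^r$ which agree outside a ball of radius $O(R_n)$ about $0$. Suppose that $R_n^{-1}\ph_n^i(R_n\,\cdot)\to g_i$ locally uniformly. Let $\mathcal C_n$ be the cone of the identity map $\cK(J,\ph_n^1,z_t)\to\cK(J,\ph_n^2,z_t)$. Then, for all $q$ and $k$,
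\[
\lim_nR_n^{-1}\varrho_{q,k}(\mathcal C_n)=\br_{q,k}(\widehat g_1,\widehat g_2).
\]
\end{theorem}
\begin{proof}
Write $R=R_n$. Translate by $\lfloor R\rfloor\mu$, where $\mu\in L_J$ is fixed and has all $m_j(\mu)$, $j\in J$, large. For large $N$, all components on which the two weights differ then lie in the truncated polynomial complex $\cK^{\lfloor NR\rfloor}(z_t)$ of the triple $Z_J$. The quotient of $\mathcal C_n$ by the truncated cone is the cone of an isometric isomorphism. So the truncated cone is $O(1)$-equivalent to $\mathcal C_n$.

On the topological side, the translation changes both functions by the same constant, and excision replaces $X_{J,t}$ by the set $X_N$ of the triple $Z_J$. If $t$ vanishes somewhere in a bilateral block, the two translated functions coincide on $X_N$, in agreement with Definition \ref{space}. We may thus assume that $J=\emptyset$ and work with $\cK^{\lfloor NR\rfloor}(z_t)$ and $X_N$.

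Both sides are now stable under uniform approximation of the rescaled weights on the decreasing part of $Q$. The corresponding elements $\eta_s$ lie in one closed Weyl chamber, so the $\K$-invariant polynomials on $\fp$ separate them. By the Stone--Weierstrass theorem, we may assume that the weights are $Rg_i(s/R)$, where $g_i(s)=p_i(\eta_s)$ for invariant polynomials $p_i$, and $g_1\geq g_2$ on $Q$. Cut off $p_i$ radially outside the ball of radius $N$. For large $A$, the functions $h_i=p_i+A|\cdot|^2/2$ are admissible.

Triangulate the ball of radius $AN$ with mesh at most $\eps$. Form its chain complex with coefficients in $\cK^{\lfloor NR\rfloor}(z_t)$, using over $\Sigma$ the norm
\[
e^{R|y_\Sigma|^2/2A}\,\|p\circ e^{y_\Sigma}\|_{Rh_i(\eta_s/R)} .
\]
By Lemmas \ref{key}(ii) and \ref{double}(i), the total complex is $C_\eps e^{C\eps R}$-equivalent to $\cK^{\lfloor NR\rfloor}(z_t)$ with the weight $Rg_i(s/R)$. On the other hand, apply Lemma \ref{convex} at the finitely many points $e^{-y_\Sigma}z_t$. It shows that evaluation at $z_t$ is a $C_\eps e^{C\eps R}$-equivalence of the total complex with $\mathcal C(F_i)$, where $F_i$ is as in Lemma \ref{flat}.

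Neither of these chain maps depends on $i$, so they induce equivalences of the cones. Lemmas \ref{double}(ii), \ref{scalar}(i) and \ref{flat} now give the formula up to an error $C\eps$. Let $\eps\to0$.
\end{proof}

\section{Computation of the Taylor spectrum}

We now combine the two preceding sections. The following objects take the place of the long products of weights in one variable.

\begin{definition}
A \emph{tangent weight} of $\ph$ at level $J$ is a locally uniform limit $g=\lim R_n^{-1}\ph_n(R_n\,\cdot)$, where $\ph_n\in\cF_J$ and $R_n\to\infty$. It is \emph{$\delta$-regular at $t$} if the inclusion
\[
\{\widehat g-\psi_1\circ\lambda_J<\tau\}\subseteq\{\widehat g-\psi_2\circ\lambda_J<\tau\}
\]
of subsets of $X_{J,t}$ is an isomorphism in homology, whenever $\tau\in\R$ and $\psi_1\leq\psi_2$ are $\delta$-Lipschitz functions on $\R^r$ that agree off a compact set.
\end{definition}

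Regularity is a topological way of saying that the Lipschitz function $\widehat g$ has no critical points, with a margin $\delta$. It is in the spirit of the microsupport of Kashiwara and Schapira \cite{KS}.

Let $\ph^1\geq\ph^2$ be weights with bounded difference. Let $\mathsf A(\ph^1,\ph^2)$ be the least $A\geq1$ such that every chain $u$ can be written as
\begin{equation}\label{fill}
u=\partial v+u',\qquad\|v\|_{\ph^2}^2+\|u'\|_{\ph^1}^2\leq A^2\big(\|u\|_{\ph^2}^2+\|\partial u\|_{\ph^1}^2\big).
\end{equation}
The cycles of the cone of $\cK(J,\ph^1,z)\to\cK(J,\ph^2,z)$ are the pairs $(u,-\partial u)$. Hence $\log\mathsf A=\max_q\varrho_{q,1}$ for this cone.

\begin{lemma}\label{glue}
{\rm(i)} If $\ph^1\geq\ph^2\geq\ph^3$, then $\mathsf A(\ph^1,\ph^3)\leq C\,\mathsf A(\ph^1,\ph^2)\,\mathsf A(\ph^2,\ph^3)$.

{\rm(ii)} If the functions $\theta_i\geq0$ are uniformly bounded and their supports are at mutual distance at least $10$, then $\mathsf A(\ph^1,\ph^1-\sum\theta_i)\leq C\sup_i\mathsf A(\ph^1,\ph^1-\theta_i)$.
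\end{lemma}
\begin{proof}
For (i), decompose $u$ for the pair $(\ph^2,\ph^3)$. Then decompose $u'$ for the pair $(\ph^1,\ph^2)$, noting that $\partial u'=\partial u$.

For (ii), let $\chi_i$ be the indicator of the set of indices within distance $1$ of the support of $\theta_i$. The commutators $[\partial,\chi_i]$ involve disjoint sets of indices, at which all the weights agree. Write $\chi_iu=\partial v_i+u_i'$ as in \eqref{fill} for the pair $(\ph^1,\ph^1-\theta_i)$, estimating $\partial\chi_iu$ by $\chi_i\partial u+[\partial,\chi_i]u$. Multiplication by $\chi_i$ gives
\[
\chi_iu=\partial(\chi_iv_i)+\chi_iu_i'-[\partial,\chi_i]v_i .
\]
Sum these mutually orthogonal decompositions, and include $(1-\sum\chi_i)u$ in $u'$.
\end{proof}

\begin{theorem}\label{main}
Let $\bM_\ph$ be a nondegenerate tuple on a bounded symmetric domain, not necessarily irreducible, and let $z\in Z$.
\begin{itemize}
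\item[(i)] $z\notin\sigma(\bM_\ph)$ if and only if there is a $\delta>0$ such that every tangent weight of $\ph$, at every level $J$, is $\delta$-regular at every rearrangement $t$ of $t(z)$.
\item[(ii)] $z\notin\sigma_e(\bM_\ph)$ if and only if the same condition holds for the levels $J\neq\emptyset$.
\item[(iii)] Let $z\notin\sigma_e(\bM_\ph)$, and let $g$ be any tangent weight at level $\emptyset$. For all small $\delta>0$, the pair of functions $\widehat g\geq\widehat g-\delta(1-|\xi|)_+$ on $X_{\emptyset,t(z)}$ has exactly $\beta_q(\bM_\ph,z)$ bars in degree $q$, and each has length $\delta$.
\end{itemize}
\end{theorem}
\begin{proof}
Suppose that $\gamma_J>0$. By Lemma \ref{basic}(i), there is a $\delta>0$ such that the complexes $\cK(J,\ph'-\psi,z_t)$ are uniformly contractible for $\ph'\in\cF_J$ and $\delta$-Lipschitz $\psi$. By Lemma \ref{double}(i), so are the cones of the identity maps from a larger to a smaller such weight. Apply Theorem \ref{comparison} to $\ph_n-R_n\psi_i(\cdot/R_n)$. It shows that there are no bars, so all tangent weights at level $J$ are $\delta$-regular. With Proposition \ref{limitops}(ii), this proves necessity in (i) and (ii).

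For sufficiency we use descending induction on $J$. Assume that $\gamma_I>0$ for all $I\supsetneq J$, and that the regularity condition holds at level $J$. We show that $\gamma_J>0$. Fix $t$, and let $\ph'\in\cF_J$. All estimates below are uniform in $\ph'$, and unmarked norms refer to $\ph'$. By Proposition \ref{limitops}(i), there are $\rho$ and $C_0$ such that
\[
\|u\|\leq C_0\big(\|Du\|+\|1_{N_J(\rho)}u\|\big).
\]
We may decrease $\delta$ without losing regularity. Let $\theta$ be bounded, $\delta$-Lipschitz and zero on $N_J(\rho)$. Apply the last inequality to $e^\theta u$ and absorb the commutator by Lemma \ref{basic}(i). For small $\delta$ this gives
\begin{equation}\label{agmon}
\|e^\theta u\|\leq2C_0\big(\|e^\theta Du\|+\|u\|\big).
\end{equation}

For a large integer $R\geq\rho$ and $\mu\in RL_J$, put
\[
\psi_\mu(s)=\delta\min\big(R,(\kappa R-|s-\mu|)_+\big),\qquad\psi=\max_\mu\psi_\mu .
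\]
Here $\kappa$ is a constant so large that $\psi=\delta R$ on $N_J(\rho)$. Split $RL_J$ into the cosets of $mRL_J$, where $m$ is a constant so large that the supports within each coset are at least $10$ apart. Let $\psi^{(i)}$ be the maximum of the $\psi_\mu$ over the first $i$ cosets, with $\psi^{(0)}=0$. We claim that, uniformly in $\ph'$, $\mu$ and $i$,
\[
\mathsf A\big(\ph'-\psi^{(i)},\ \ph'-\max(\psi^{(i)},\psi_\mu)\big)=e^{o(R)}.
\]
Indeed, take any sequence of such data with $R\to\infty$, translate $\mu$ to $0$, and rescale. Along a subsequence the two weights converge to $g-\psi_1$ and $g-\psi_2$, where $g$ is a tangent weight and $\psi_1,\psi_2$ are as in the definition of regularity. So the claim follows from Theorem \ref{comparison}. The number of cosets is fixed, so Lemma \ref{glue} gives
\[
A:=\mathsf A(\ph',\ph'-\psi)=e^{o(R)}.
\]

Suppose that $\|u\|=1$ and $\|Du\|\leq e^{-\delta R}$. Then $\|\partial u\|$ and $\|\partial^*u\|$ are at most $e^{-\delta R}$. By \eqref{agmon} with $\theta=\delta R-\psi$, we have $\|u\|_{\ph'-\psi}\leq4C_0e^{-\delta R}$. Put $C_1=4C_0+1$. Then \eqref{fill} gives $u=\partial v+u'$, with $\|u'\|\leq C_1Ae^{-\delta R}$ and $\|v\|\leq e^{\delta R}\|v\|_{\ph'-\psi}\leq C_1A$. Hence
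\[
1=\inp{\partial^*u}v+\inp u{u'}\leq2C_1Ae^{-\delta R}.
\]
This is false for some large $R$ independent of $\ph'$. For that $R$ we have $\gamma(J,\ph',z_t;\Lambda_J)\geq e^{-\delta R}$ for all $\ph'\in\cF_J$. Thus $\gamma_J>0$, and (i) and (ii) follow from Proposition \ref{limitops}(ii).

For (iii), we may take $z=z_t$. Let $\Pi$ be the projection onto $\ker D$, and put $H=\partial^*(D+\Pi)^{-2}$, so that $1-\Pi=\partial H+H\partial$. Let $\theta(s)=\delta\min(|s|,R)$. By Lemma \ref{basic}(i) and the Riesz integral for $\Pi$, conjugation by $e^\theta$ changes $D$ and $\Pi$ by $O(\delta)$. So, for small $\delta$, both $\Pi$ and $H$ are bounded in the norm of $\ph+\theta$, uniformly in $R$. The space $\ker D$ is spanned by the images under $\Pi$ of finitely many finitely supported vectors. Hence the norms of $\ph$ and $\ph+\theta$ are uniformly equivalent on $\ker D$.

Now $\ph+\theta-\delta R=\ph-\delta(R-|s|)_+$. Therefore the cone of
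\[
\cK(\emptyset,\ph,z)\to\cK(\emptyset,\ph-\delta(R-|s|)_+,z)
\]
is $O(1)$-equivalent to the cone of multiplication by $e^{-\delta R}$ on $\ker D$. For the latter, $\varrho_{q,k}$ equals $\delta R$ if $k\leq\beta_q(\bM_\ph,z)$, and equals $0$ otherwise. Apply Theorem \ref{comparison} along the sequence $R_n$ that defines $g$.
\end{proof}

Call a function $f$ on the signatures \emph{slowly varying} if, for every $\eps>0$, there is a $C_\eps$ such that $|f(s)-f(s')|\leq\eps|s-s'|+C_\eps$ for all $s,s'$. Adding such a function to $\ph$ does not change the functions $\widehat g$. Multiplying $\ph$ and $\log t$ by a positive constant multiplies them by that constant. This gives the following.

\begin{corollary}\label{scaling}
The spectrum, the essential spectrum and the Betti numbers at Fredholm points of $\bM_\ph$ are unchanged when a slowly varying function is added to $\ph$. For $\kappa>0$, those of $\bM_{\kappa\ph}$ are obtained by raising all singular values to the power $\kappa$.
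\end{corollary}

From now on $\Omega$ is irreducible again. For asymptotically homogeneous weights the criterion can be evaluated completely. We use reduced homology, with $\widetilde H_{-1}(\emptyset)=\C$.

\begin{theorem}\label{homog}
Let $h\in C^1(\R^r\setminus\{0\})$ be symmetric and positively homogeneous of degree one, and suppose that $\ph-h$ is slowly varying. Let $z\in Z$ and $t=t(z)$.
\begin{itemize}
\item[(i)] $z\in\sigma_e(\bM_\ph)$ if and only if there is a nonzero $p\in[0,\infty)^r$ such that $t_j\leq\exp\partial_jh(p)$ for all $j$, with equality whenever $p_j>0$.
\item[(ii)] For all other $z$,
\[
\beta_q(\bM_\ph,z)=\dim\widetilde H_{q-1}\big(\{\xi\in X_{\emptyset,t}:h(\lambda_\emptyset(\xi))<(x|\xi)\}\big).
\]
In particular, such a point lies outside $\sigma(\bM_\ph)$ if and only if this set is nonempty and rationally acyclic.
\end{itemize}
\end{theorem}
\begin{proof}
We may assume that $\ph=h$. The tangent weights at a level $J\neq\emptyset$ are the linear functions $g=\inp{\nabla h(p)}\cdot$, where $p$ is a unit vector in the closed cone spanned by the $\omega_j$, $j\in J$. By symmetry, $\nabla h(p)$ is constant on each block. So $\widehat g$ is linear:
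\[
\widehat g(\xi)=\sum_{t_j>0}\big(\partial_jh(p)-\log t_j\big)(\xi|e_j).
\]
Suppose that $X_{J,t}\neq\emptyset$. If $\widehat g\geq0$, then $g$ is not $\delta$-regular for any $\delta$, because $\{\widehat g<0\}$ is empty and $\{\widehat g-\delta(1-|\xi|)_+<0\}$ is not. If instead $\widehat g(\xi_0)\leq-2\delta$ for a unit vector $\xi_0\in X_{J,t}$, then translation along $\xi_0$ decreases $\widehat g-\psi_i\circ\lambda_J$ at rate at least $\delta$. It preserves both sublevel sets and pushes the larger into the smaller, so $g$ is $\delta$-regular.

By compactness in $p$ and Theorem \ref{main}(ii), $z\in\sigma_e(\bM_\ph)$ if and only if $\widehat g\geq0$ on a nonempty $X_{J,t}$, for some $J\neq\emptyset$, some $p$ and some rearrangement of $t$. This says that $t_j=\exp\partial_jh(p)$ in the bilateral blocks and $t_j\leq\exp\partial_jh(p)$ in the unilateral one. For a given $p$, the condition is weakest when $J=\{j:m_j(p)>0\}$. This proves (i).

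At level $\emptyset$ the only tangent weight is $h$. By excision, compute the groups \eqref{module} for the pair in Theorem \ref{main}(iii) inside the open unit ball. There both functions are affine along rays. Put $Y_\tau=\{\xi:|\xi|=1,\ \widehat h(\xi)<\tau\}$. For $\tau\leq-\delta$, both sublevel sets project radially onto $Y_\tau$ by homotopy equivalences. For $\tau>0$, both are star-shaped. For $-\delta<\tau\leq0$, the larger is star-shaped and the smaller is equivalent to $Y_\tau$. So the groups are $\widetilde H_{q-1}(Y_\tau)$ on $(-\delta,0]$ and vanish elsewhere. All bars have length $\delta$, so their number is $\dim\widetilde H_{q-1}(Y_0)$. This proves (ii).
\end{proof}

For the weighted Bergman spaces, $h=0$. The theorem then gives the familiar picture: $\sigma=\overline\Omega$, $\sigma_e=\partial\Omega$, and on $\Omega$ the only homology is a line in degree zero.

\section{Comparison with the associated weighted shift}

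In this section we decide when $\bM_\ph$ and $\bW_\ph$ have the same spectral picture. We first observe that $\bW_\ph$ behaves as the case $a=0$.

\begin{lemma}\label{azero}
Theorems \ref{main} and \ref{homog} hold for $\bW_\ph$, with the same tangent weights, if $X$ is replaced by $\R^r$ and $\lambda_J$ by decreasing rearrangement within each block.
\end{lemma}
\begin{proof}
Let $\K$ be the group of monomial unitary matrices. At level $J$, take the Laurent polynomials on $\mathbb T^r$ in which only the variables of the bilateral blocks are inverted. Let $\cP_{J,s}$ be the span of the $\zeta^n$ with $\lambda_J(n)=s$. Then \eqref{pieri} and translation invariance hold as before.

Lemma \ref{transfer} is immediate here. For large $n$, the part of the complex near $\mu_n+B$ splits according to which variables occupy which blocks of $I$, and the summands converge to the complexes of level $I$ at the permuted points. Theorem \ref{comparison} in this setting is the case of the polydisc, already proved, for the weights $\ph_n^i\circ\lambda_J$. The proofs of Proposition \ref{limitops} and of Section 4 use nothing else.
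\end{proof}

Fix $J$ and $t$ with $X_{J,t}\neq\emptyset$, and discard the coordinates with $t_j=0$. After permuting the frame within blocks, we may assume that $x$ decreases in each block. Let $\mathfrak S$ be the group of permutations preserving the blocks, and let $\inv(\pi)$ be the number of inversions of $\pi\in\mathfrak S$. The chamber $\Gamma=\lambda_J(X_{J,t})$ does not depend on $a$. Put
\[
\Gamma_\pi=\{s\in\Gamma:s_j>s_{j+1}\text{ whenever }\pi(j)>\pi(j+1)\},
\]
\[
E_\pi=\{(s,\theta)\in\Gamma_\pi\times\R:\theta\leq(x|\pi s)\},\qquad\pi s=\textstyle\sum_js_je_{\pi(j)}.
\]
Let $\C_{E_\pi}$ be the constant sheaf on the locally closed set $E_\pi$, extended by zero to $\Gamma\times\R$.

\begin{lemma}\label{schubert}
Suppose that $a\neq1$ or $r\leq2$, the value $a=0$ being allowed. Let $g_1\geq g_2$ be continuous, and put $O_i=\{(s,\theta)\in\Gamma\times\R:g_i(s)-\theta<\tau\}$. Then, naturally in $\tau$,
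\[
H^q(\{\widehat g_2<\tau\},\{\widehat g_1<\tau\})\cong\bigoplus_{\pi\in\mathfrak S}H^{q-a\inv(\pi)}(O_2,O_1;\C_{E_\pi}).
\]
\end{lemma}
\begin{proof}
We use the Morse theory of height functions on real flag manifolds \cite{DKV}. For $a>0$, the orbit $\lambda_J^{-1}(s)$ is such a manifold. Its Bruhat cells are indexed by the $\pi$ with $s\in\Gamma_\pi$, and the cell through $\pi s$ has dimension $a\inv(\pi)$. The function $(x|\cdot)$ is at least $(x|\pi s)$ on this cell, and at most $(x|\pi s)$ on the closure $V^\pi$ of the opposite cell. The set where $(x|\cdot)\geq\theta$ has the cohomology of the union of the cells with $(x|\pi s)\geq\theta$. The complement of $V^\pi$ has the cohomology of the union of the cells $\pi'\not\geq\pi$, in the Bruhat order.

The cellular boundary maps vanish. Indeed, for $a\geq2$ no two cells have consecutive dimensions, and for $a=1$, $r\leq2$, the orbit is a circle or a point. Hence the cochain dual to the cell $\pi$ defines a cohomology class $\kappa_\pi$, which lifts to a class with support in $V^\pi$. For $a=0$ the orbit is finite, and we let $\kappa_\pi$ be the indicator function of $V^\pi=\{\pi's:\pi'\geq\pi\}$. In either case, the $\kappa_\pi$ with $(s,\theta)\in E_\pi$ restrict to a basis of the cohomology of
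\begin{equation}\label{fibre}
\{\xi:\lambda_J(\xi)=s,\ (x|\xi)\geq\theta\}.
\end{equation}

The sets \eqref{fibre} are the fibres of the proper map
\[
\pr:\{(\xi,\theta)\in X_{J,t}\times\R:\theta\leq(x|\xi)\}\to\Gamma\times\R,\qquad\pr(\xi,\theta)=(\lambda_J(\xi),\theta).
\]
Over $\Gamma_\pi$, the spectral idempotents of $\xi$ cut off at the descents of $\pi$ depend continuously on $\xi$. They define a map to one fixed partial flag manifold, from which $\kappa_\pi$ and $V^\pi$ are pulled back. So $\kappa_\pi$ defines a class on $\pr^{-1}(\Gamma_\pi\times\R)$ with support in $\pr^{-1}(E_\pi)$. Such a class is a morphism $\C_{E_\pi}[-a\inv(\pi)]\to R\pr_*\C$. By proper base change and the description of the cohomology of \eqref{fibre}, the sum
\[
\bigoplus_\pi\C_{E_\pi}[-a\inv(\pi)]\longrightarrow R\pr_*\C
\]
is an isomorphism on every stalk. Finally, $\pr^{-1}(O_i)$ deformation retracts to a copy of $\{\widehat g_i<\tau\}$, by raising $\theta$ to $(x|\xi)$. Taking the cohomology of the pair $(O_2,O_1)$ gives the result.
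\end{proof}

The only irreducible domains with $a=1$ and $r\geq3$ are those of symmetric matrices.

\begin{theorem}\label{reduction}
Let $\Omega$ be an irreducible bounded symmetric domain other than the domain of symmetric matrices of order $r\geq3$, and let $\bM_\ph$ be nondegenerate. Then
\[
\sigma(\bM_\ph)=\K\cdot\sigma(\bW_\ph),\qquad\sigma_e(\bM_\ph)=\K\cdot\sigma_e(\bW_\ph).
\]
If $z\notin\sigma_e(\bM_\ph)$ and $t=t(z)$, there are integers $n_{\pi,q}\geq0$, depending only on $\ph$ and $t$, such that
\[
\beta_q(\bW_\ph,t)=\sum_\pi n_{\pi,q},\qquad\beta_q(\bM_\ph,z)=\sum_\pi n_{\pi,\,q-a\inv(\pi)} .
\]
Here $\pi$ runs over the permutations of the nonzero singular values. In particular, the two Koszul homologies have the same total dimension, and the indices agree when $a$ is even.
\end{theorem}
\begin{proof}
Apart from the shifts in degree, the summands in Lemma \ref{schubert} do not depend on $a$. So a tangent weight is $\delta$-regular at $t$ for $\Omega$ if and only if it is so for $a=0$. The equalities of spectra now follow from Theorem \ref{main} and Lemma \ref{azero}. For the Betti numbers, apply Lemma \ref{schubert} to the pair in Theorem \ref{main}(iii), and let $n_{\pi,q}$ be the number of bars of $H^q(O_2,O_1;\C_{E_\pi})$.
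\end{proof}

The last result shows that the exception cannot be removed.

\begin{proposition}
Let $\ph(s)=\sum s_j-(\sum s_j^2)^{1/2}$. Let $z=\rho(e_1+\dots+e_k)$, where $1\leq k\leq r$ and $0<\log\rho<1-1/\sqrt2$. Then $z\notin\sigma_e(\bM_\ph)$, and
\[
\beta_q(\bM_\ph,z)=\dim\widetilde H_{q-1}(\mathbb P),
\]
where $\mathbb P$ is the manifold of primitive idempotents of $X\cap Z_2(c_k)$. If $\Omega$ is the domain of symmetric matrices of order $r\geq3$ and $k=3$, then $z\notin\sigma(\bM_\ph)$ although $t(z)\in\sigma(\bW_\ph)$.
\end{proposition}
\begin{proof}
Apply Theorem \ref{homog} with $h=\ph$, and put $\kappa=1-\log\rho\in(1/\sqrt2,1)$. A vector $p$ as in part (i) would satisfy $p_j/|p|=\kappa$ on its support. This forces $\kappa^{-2}$ to be an integer, which it is not. So $z\notin\sigma_e(\bM_\ph)$.

The set in part (ii) is the cone, without its vertex, over
\[
\{\xi\geq0:\operatorname{tr}\xi=1,\ |\xi|>\kappa\}.
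\]
The largest eigenvalue $\lambda_1$ of such a $\xi$ satisfies $\lambda_1\geq|\xi|^2>1/2$, so it is simple. Along the segment from $\xi$ to the corresponding idempotent, the squared norm is convex, with initial derivative $2(\lambda_1-|\xi|^2)\geq0$. Hence the set deformation retracts onto $\mathbb P$.

For symmetric matrices and $k=3$, the manifold $\mathbb P$ is the real projective plane, whose reduced homology over $\C$ vanishes. For $\bW_\ph$, by Lemma \ref{azero}, the same computation applies with $\mathbb P$ consisting of three points. So $\beta_1(\bW_\ph,t(z))=2$.
\end{proof}

In this example $\ph\geq0$, so the kernel converges on $\Omega$ and the tuple belongs to $\mathcal A\K(\Omega)$. On the matrix ball, $\mathbb P=\C P^{k-1}$. There the same weight produces one-dimensional Koszul homology in each of the degrees $3,5,\dots,2k-1$.

\end{document}
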